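\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title[Recognition of spacetimes]{Recognition and finite reconstruction\\ of spacetimes by order and number}
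\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize spacetimes among ordered measure spaces. For every dimension $d$ there is an integer $k$ with the following property. A locally compact chronological measure space is a $d$-dimensional Lorentzian manifold with Hölder continuous metric if and only if, along a field of observers, the law of the order induced on $k$ random points of a small interval approaches its Minkowskian value at a power rate. No manifold structure is assumed. The main ingredient is a finite and stable reconstruction theorem. It determines Minkowski diamonds, and a dense class of conformally flat ones, from finitely many probabilities, with a Hölder estimate valid for arbitrary causal sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In dimension at least three, the order of a distinguishing spacetime determines its conformal class, as shown by Hawking--King--McCarthy \cite{HKM} and Malament \cite{Mal}. The volume measure then fixes the conformal factor. Causal set theory, which goes back to Myrheim \cite{Myr} and Bombelli--Lee--Meyer--Sorkin \cite{BLMS}, is built on the resulting principle that geometry consists of order and number. Statistical forms of this principle were established recently. Braun--Sämann \cite{BS} reconstruct a bounded Lorentzian metric measure space from the laws of the time separations among $k$ random points, where $k$ ranges over $\N$. Braun \cite{Bra} reconstructs smooth spacetimes from the laws of the induced orders. These are uniqueness theorems. They use infinitely many data, give no error estimate, and do not tell which ordered measure spaces are spacetimes in the first place.

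Our main result, stated in \S\ref{S:rec}, answers the last question. It derives the manifold, its differentiable structure, and its metric from a fixed finite list of order statistics. Our second result, stated in \S\ref{S:fin}, is the reconstruction theorem on which the first one rests. It uses a single sample size $k$ and has a polynomial modulus of stability. The relation of both results to causal set theory is discussed in \S\ref{S:cst}.

\subsection{Recognition of spacetimes}\label{S:rec}

Fix $d\geq 2$. We endow $\R^d$ with the Minkowski metric $\eta$ and write $Q(v):=\eta(v,v)=t^2-|\vec x|^2$ for $v=(t,\vec x)$. Let $e:=(1,0,\dots,0)$, let $\Gamma$ be the open future cone, and write $a\ll b$ if $b-a\in\Gamma$. In that case $\tau(a,b):=\sqrt{Q(b-a)}$, and otherwise $\tau(a,b):=0$. The \emph{diamond} $I(a,b):=\{z:a\ll z\ll b\}$ has Lebesgue measure $\omega\,\tau(a,b)^d$, where $\omega$ is a dimensional constant. The standard diamond is $D:=I(-e,e)$.

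An \emph{ordered measure space} $\X=(X,\prec,\mu)$ is a measure space with a strict partial order that is measurable as a subset of $X^2$. Its \emph{intervals} are the sets $I(x,y):=\{z:x\prec z\prec y\}$. If $\mu$ is a probability measure, $k$ independent samples induce a random order on $\{1,\dots,k\}$, whose distribution we call the \emph{$k$-point law}. Let $\Delta_k(\X,\X')$ be the total variation distance of two such laws. For an interval $I$ of positive finite measure, $\Delta_k(I)$ denotes this distance between $I$ with the normalized restriction of $\mu$ and $D$ with the normalized Lebesgue measure.

\begin{definition}[Chronological measure space]\label{D:chron}
An ordered measure space is \emph{chronological} if it has the following properties.
\begin{enumerate}[label=\textnormal{\alph*.}]
\item $X$ is a second countable, locally compact Hausdorff space and $\mu$ is a Radon measure.
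\item The intervals are open and form a base of the topology.
\item Any two points $x\prec y$ are joined by a \emph{chronological path}, i.e.~a continuous map $\gamma\colon[0,1]\to X$ with $\gamma(s)\prec\gamma(s')$ whenever $s<s'$.
\end{enumerate}
\end{definition}

Every smooth strongly causal spacetime is an example. The last two conditions mirror strong causality and causal path-connectedness in the theory of Kunzinger--Sämann \cite{KS}.

\begin{definition}[Equivalence principle]\label{D:EP}
A chronological measure space obeys the \emph{$k$-point equivalence principle} in dimension $d$ if there is a continuous map $(s,z)\mapsto\theta_sz$ from a neighborhood of $\{0\}\times X$ in $\R\times X$ to $X$, with $\theta_0=\Id$, such that the following holds. Every point has a neighborhood $U$ and constants $C,\alpha,r_*>0$ such that for all $z\in U$, $r\in(0,r_*]$, and $-r\leq s<s'\leq r$,
\begin{align}
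\big|\mu[I(\theta_sz,\theta_{s'}z)]-\omega\,(s'-s)^d\big|&\leq C\,r^{d+\alpha},\label{E:clock}\\
\Delta_k\big(I(\theta_{-r}z,\theta_rz)\big)&\leq C\,r^\alpha.\label{E:EP}
\end{align}
\end{definition}

We think of $s\mapsto\theta_sz$ as an observer passing through $z$. By \eqref{E:clock}, its parameter is proper time as measured by volume. By \eqref{E:EP}, the observer finds that finitely many frequencies tend to the values predicted by special relativity.

\begin{definition}[Hölder spacetime]\label{D:Holder}
A chronological measure space is a $d$-dimensional \emph{Hölder spacetime} if $X$ admits a $d$-dimensional atlas whose transition maps have locally Hölder continuous derivatives, and a time-oriented Lorentzian metric $g$ with locally Hölder continuous coefficients, such that
\begin{enumerate}[label=\textnormal{\alph*.}]
\item $\mu$ is the volume measure of $g$,
\item every future-directed timelike $C^1$ curve is a chronological path, and
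\item every chronological path is a reparametrized future-directed causal Lipschitz curve.
\end{enumerate}
\end{definition}

The Hölder exponents may vary from place to place. The last two conditions put $\prec$ between the chronological and the causal relation of $g$. If $g$ is smooth, this forces $\prec$ to be the chronological relation.

\begin{theorem}[Recognition theorem]\label{T:A}
For every $d\geq2$ there is $k\in\N$ such that a chronological measure space is a $d$-dimensional Hölder spacetime if and only if it obeys the $k$-point equivalence principle in dimension $d$.
\end{theorem}

Thus one list of numbers, depending only on $d$, recognizes spacetimes of every curvature and topology. By comparison, the axioms of Ehlers--Pirani--Schild \cite{EPS} postulate a differentiable structure through radar coordinates.

Theorem~\ref{T:A} is a Lorentzian relative of Reifenberg's theorem \cite{Rei}, of its intrinsic version by Cheeger--Colding \cite{CC}, and of its $C^{1,\alpha}$ version by David--Kenig--Toro \cite{DKT}. These results assume that small balls are close to flat ones. We only assume that finitely many averages are close, and we have to turn this into geometric errors that are summable over all scales. A compactness argument gives no such rate. It is provided by our second theorem.

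\subsection{Finite reconstruction}\label{S:fin}

We call a polynomial $\rho$ on $\R^d$ \emph{admissible} if it is a positive probability density on $D$ and if the null vectors at which its leading homogeneous part does not vanish span $\R^d$. We write $\m$ for the measure on $D$ with density $\rho$ and set $\D:=(D,\ll,\m)$. This is the ordered probability space of the spacetime $(D,\rho^{2/d}\eta)$.

The constant density is admissible, and it is the only one needed for Theorem~\ref{T:A}. For $d=4$, the normalized multiples of $(1+t)^4$ and $(1+t)^8$ are admissible too. They describe diamonds in the flat Friedmann universes filled with radiation and with dust. Adding a small multiple of a high power of $t$ shows that admissible densities are dense among the smooth positive probability densities on $\overline D$.

\begin{definition}[Faithful embedding]\label{D:faith}
Let $N\subset D$ be a diamond. An \emph{$\eps$-faithful embedding} of an ordered measure space $(X,\prec,\mu)$ into $N$ is a measurable map $\phi\colon S\to N$, defined on a measurable set with $\mu[X\setminus S]\leq\eps$, which has the following properties.
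\begin{enumerate}[label=\textnormal{\alph*.}]
\item \textnormal{\textbf{Number.}} Every convex Borel set $K$ satisfies $|\mu[\phi^{-1}(K)]-\m[K\cap N]|\leq\eps$.
\item \textnormal{\textbf{Order.}} All $x,y\in S$ satisfy
\begin{equation}\label{E:order}
\phi(x)+\eps e\ll\phi(y)\quad\Longrightarrow\quad x\prec y\quad\Longrightarrow\quad\phi(x)\ll\phi(y)+\eps e.
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}[Finite reconstruction theorem]\label{T:B}
For every admissible density there are $k\in\N$, $C>0$, and $\gamma\in(0,1]$ with the following property. If $\delta>0$ and $\X$ is any ordered probability space with $\Delta_k(\X,\D)\leq\delta$, then $\X$ has a $C\delta^\gamma$-faithful embedding into $D$.

Conversely, if $\X$ has an $\eps$-faithful embedding into $D$, then $\Delta_j(\X,\D)\leq C_j\,\eps$ for every $j\in\N$, where $C_j$ is independent of $\X$ and $\eps$.
\end{theorem}

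In particular, $\Delta_k(\X,\D)=0$ implies $\Delta_j(\X,\D)=0$ for all $j$. In the language of Janson \cite{Jan} and Lovász--Szegedy \cite{LS}, the poset limit $\D$ is finitely forcible. The classical results of this type concern quasirandom graphs, cf.~Chung--Graham--Wilson \cite{CGW}. The closest to ours is the theorem of Král'--Pikhurko \cite{KP} that $4$-point densities force a permutation to be quasirandom. It corresponds to the flat diamond with $d=2$, but every competitor there comes with two linear orders, and hence with coordinates. We have to find the coordinates.

\subsection{Causal set theory}\label{S:cst}

A finite causal set with its normalized counting measure is an ordered probability space, so Theorem~\ref{T:B} applies to it. Work on the Hauptvermutung of causal set theory, such as that of Müller \cite{Mue} and Madsen \cite{Mad}, starts from embeddings into two spacetimes and compares their targets. The complementary problem of \emph{manifoldlikeness} asks for intrinsic conditions under which an embedding exists, cf.~Surya \cite{Sur}. Order invariants such as Myrheim's ordering fraction \cite{Myr} give necessary conditions, and Glaser--Surya \cite[Conj.~1]{GS} conjectured that the abundances of intervals of all sizes give a sufficient one for the flat diamond. Theorem~\ref{T:B} shows that a different, finite family of invariants is sufficient for approximate embeddability. Theorem~\ref{T:A} solves the continuum form of the problem for Hölder metrics.

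Bombelli \cite[\S III]{Bom} compared spacetimes through their $k$-point laws and observed that finitely many parameters cannot separate all geometries. By Theorem~\ref{T:B}, they nevertheless single out each admissible diamond. For these diamonds, the theorem is also an approximate reconstruction result of the kind requested by Braun--Sämann \cite[\S1.3]{BS}, and it uses no time separation function.

Our results have three limitations. The proofs give no useful values of $k$ or $\gamma$. The embeddings preserve the order only up to the error in \eqref{E:order}, so we do not settle the conjecture of Glaser--Surya. Finally, we obtain no regularity beyond Hölder continuity, even when $\alpha$ is large.

\subsection{Organization}

In \S\ref{S:dia} we study polynomials on diamonds. In \S\ref{S:rig} we show that a map into $\R^d$ is a faithful embedding once it gives most intervals the correct moments up to a fixed degree. In \S\ref{S:B} we construct such a map from interval volumes and deduce Theorem~\ref{T:B}. In \S\ref{S:A} we glue the resulting embeddings across points and scales, which proves Theorem~\ref{T:A}.

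\section{Polynomials on diamonds}\label{S:dia}

\subsection{Conventions}

We use the norm $\|(t,\vec x)\|:=|t|+|\vec x|$ and its operator norm. Its open balls are the diamonds $B(a,r)=I(a-re,a+re)$, and $D=B(0,1)$. Lebesgue measure is denoted by $|K|$. We often use that the $s$-neighborhood of the boundary of a convex set meets $D$ in a set of measure at most $Cs$. A \emph{chain} is a finite increasing sequence.

Until the end of \S\ref{S:B} we fix an admissible $\rho$. The letters $c$ and $C$ denote positive constants, which may change from line to line and may occur as exponents. Unless stated otherwise, they depend only on $d$ and $\rho$.

For every diamond $B\subset D$, fix a composition $A_B$ of a dilation and a time orientation preserving Poincaré transformation with $A_B(D)=B$. Its linear part is bounded and has determinant $\pm|B|/|D|$. Hence the coefficients of $A_B^{-1}$ are at most $C/|B|$. By equivalence of norms, a polynomial $f$ of degree at most $n$ therefore has coefficients at most $C_n|B|^{-n}\sup_B|f|$, and $\sup_B|f|\leq C_n|B|^{-1}\int_B|f|$. In particular,
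\begin{equation}\label{E:rho}
\sup\nolimits_B\rho\leq C_0\,\m[B]/|B|,\qquad \m[B]\geq c\,|B|^C.
\end{equation}

\subsection{Integrals and frames}

The next proof uses the convolution kernels of Riesz \cite{Rie}.

\begin{lemma}[Integration over chains]\label{L:int}
For every polynomial $f$ on $(\R^d)^j$ there is a polynomial $P$, depending linearly on $f$, such that for all $a\ll b$,
\[
\int_{a\ll z_1\ll\dots\ll z_j\ll b}f(z_1,\dots,z_j)\dd z_1\cdots\mathrm{d}z_j=\tau(a,b)^{jd}\,P(a,b).
\]
\end{lemma}

\begin{proof}
For $s\geq0$ let $R_s:=Q^s1_\Gamma$, and let $\mathscr P_s$ be the space of polynomial multiples of $R_s$. We have $\partial_iR_{s+1}(\xi)=\pm2(s+1)\,\xi_iR_s(\xi)$. Hence $\partial_i$ maps $\mathscr P_{s+1}$ into $\mathscr P_s$. By the Leibniz rule, the same identity shows that the span of the functions $\partial^\nu R_{s+l}$, with integers $l\geq|\nu|$, is stable under multiplication by coordinates. This span thus equals $\mathscr P_s$. Lorentz invariance and homogeneity show that $R_s*R_{s'}$ is a multiple of $R_{s+s'+d/2}$. Consequently $\mathscr P_s*\mathscr P_{s'}\subset\mathscr P_{s+s'+d/2}$.

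Now expand $f$ in monomials in $a$ and the increments $z_1-a,z_2-z_1,\dots,b-z_j$. Each monomial contributes a monomial in $a$ times a convolution of $j+1$ elements of $\mathscr P_0$, evaluated at $b-a$.
\end{proof}

Let $H$ be the polynomial that satisfies $H(a,b)=(\int_{I(a,b)}\rho)^2$ for $a\ll b$.

\begin{lemma}[Coordinates from volumes]\label{L:frame}
The polynomial $H$ is symmetric. There are $m\in\N$ and a nonzero polynomial $\Pi$ on $(\R^d)^m$ such that every $\ba\in D^m$ with $\Pi(\ba)\neq0$ admits vectors $c_1,\dots,c_m\in\R^d$ with $\|c_i\|\leq C/|\Pi(\ba)|$ and
\[
z=\sum\nolimits_{i}c_i\,H(z,a_i)\qquad\text{for all }z\in\R^d.
\]
\end{lemma}

\begin{proof}
We have $H(a,b)=\omega^2Q(b-a)^dP(a,b)^2$, where the polynomial $P$ is the mean of $\rho$ over $I(a,b)$. Expand $\rho$ about $(a+b)/2$. The odd terms have mean zero, and a term of even degree $j$ contributes a form of degree $j$ in $b-a$. Thus $H$ is symmetric and has degree at most $n:=2d+2\deg\rho$. Its part $H_*$ of degree $n$ equals $V_*^2$ for $a\ll b$, where $\rho_*$ is the leading part of $\rho$ and
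\[
V_*(a,\cdot):=(\rho_*1_{a+\Gamma})*1_\Gamma.
\]

Let $\mathscr E$ be the span of the polynomials $H(\cdot,b)$ with $b\in\R^d$. We claim that it contains all affine functions. It contains every coefficient of the polynomial $s\mapsto H(\cdot,sb)$. The coefficient of $s^n$ is the constant $H_*(0,b)$. That of $s^{n-1}$ is, up to a constant, the linear form $v\mapsto\partial_vH_*(0,b)$, where we differentiate in the first argument.

Convolution with $1_\Gamma$ is injective on tempered distributions supported in $\overline\Gamma$, because the Laplace transform of $1_\Gamma$ is positive on the open dual cone. Hence $V_*(0,\cdot)$ does not vanish identically, and $\mathscr E$ contains the constants. Suppose all the above linear forms annihilate a vector $v$. Since $V_*(0,\cdot)$ is analytic on $\Gamma$, we get $\partial_vV_*(0,\cdot)=0$ on $\Gamma$, and thus almost everywhere. As $V_*$ is locally Lipschitz, this means $(\rho_*\partial_v1_\Gamma)*1_\Gamma=0$, so $\rho_*\partial_v1_\Gamma=0$. In other words, $\rho_*(\xi)\,\eta(v,\xi)=0$ for all null vectors $\xi$. Admissibility gives $v=0$, and the claim follows.

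Let $m:=\dim\mathscr E$, and let $\Pi(\ba)$ be the determinant of $H(\cdot,a_1),\dots,H(\cdot,a_m)$ in a fixed basis of $\mathscr E$. Cramer's rule yields the vectors $c_i$.
\end{proof}

A \emph{frame} is a chain $\ba\in D^m$ with $\Pi(\ba)\neq0$. Frames form a nonempty open set.

\subsection{Test polynomials}

\begin{lemma}[One-sided approximation]\label{L:test}
There is $\ell\in\N$ with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every diamond $B\subset D$ and every convex Borel set $K\subset B$ with $|K|\geq10^{-3d}|B|$, there is a polynomial $f$ of degree at most $\ell$ with $f\leq1_K$ on $\R^d$, $\sup_B|f|\leq C$, and $\int_Bf\dd\m\geq c\,\m[B]$.
\item There is a polynomial $f_0\geq0$ of degree $\ell$ with $f_0(\xi)\geq\max\{1,c(1+\|\xi\|)^\ell\}$ for $\xi\notin D$, such that $f_B:=f_0\circ A_B^{-1}$ obeys $\int_Bf_B\dd\m\leq\m[B]/8$ for every diamond $B\subset D$.
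\end{enumerate}
\end{lemma}

\begin{proof}
A bounded continuous function $h$ has polynomial majorants on $\R^d$ that are arbitrarily close to $h$ on $D$. Indeed, approximate $h$ from above on the Euclidean ball of radius $4$, and add $(|\xi|/3)^\ell$ for any sufficiently large even $\ell$. Minorants are obtained in the same way.

For (i), the convex set $A_B^{-1}(K)$ contains one of finitely many fixed balls in $D$. For each such ball, choose a nonzero continuous function $h$ with values in $[0,1]$ and support in it. By equivalence of norms, $\int h|p|\geq2c\int_D|p|$ for all polynomials $p$ with $\deg p\leq\deg\rho$, and in particular for $p=\rho\circ A_B$. Take a minorant of $h$ within $c$ of $h$ on $D$ and compose it with $A_B^{-1}$.

For (ii), take a close majorant of a continuous function with values in $[0,1]$ that equals one outside $D$ and has small integral over $D$. Then use \eqref{E:rho}.
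\end{proof}

\section{Rigidity from finitely many moments}\label{S:rig}

Let $N=I(a_\bot,a_\top)\subset D$ be a diamond with $|N|\geq c_0$. In this section, constants may also depend on $c_0$. Let $(Y,\prec,\mu)$ be an ordered measure space with $\mu[Y]\leq1$, and let $\phi\colon Y\to\R^d$ be bounded and measurable. We assume neither that $\phi$ is monotone nor that it takes values in $N$.

Form $\bar Y$ by adjoining a least element $\bot$ and a greatest element $\top$. Give each of them mass one, and let $\phi$ send them to $a_\bot$ and $a_\top$. A pair $x\prec y$ in $\bar Y$ is \emph{proper} if $\phi(x)\ll\phi(y)$ and $\phi(\{x,y\}\cap Y)\subset N$. For such a pair we set
\[
B_{xy}:=I(\phi(x),\phi(y)),\qquad\nu_{xy}:=\phi_\sharp(\mu|_{I(x,y)}).
\]
Given $\delta>0$, a proper pair is \emph{defective} if the integrals of some monomial of degree at most $\ell$ against $\nu_{xy}$ and $\m|_{B_{xy}}$ differ by more than $\delta$.

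\begin{theorem}[Rigidity]\label{T:rig}
If the defective pairs have measure at most $\delta^2$ in $\bar Y^2$, then a restriction of $\phi$ is a $C\delta^c$-faithful embedding of $Y$ into $N$.
\end{theorem}

The proof has four steps. We first find small intervals near every point of a given diamond, and then pack the diamond with them. The packing yields a contraction estimate for the mass which $\nu_{xy}$ places outside $B_{xy}$. This estimate controls both number and order.

We may assume $\delta$ is small, since the empty map is $1$-faithful. Call $x\in\bar Y$ \emph{regular} if the points of $Y$ which form a defective pair with $x$ have measure at most $\delta$. The irregular points have measure at most $2\delta$, so $\bot$ and $\top$ are regular. A chain is \emph{clean} if its elements are regular and all its pairs are proper and not defective. A pair is \emph{good} if it is clean and $|B_{xy}|\geq v:=\delta^\kappa$. By \eqref{E:rho} and the coefficient bound preceding it, we can fix $\kappa\in(0,1/2)$ so that every good pair, with $B:=B_{xy}$, satisfies
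\begin{equation}\label{E:mom}
\m[B]\geq\delta^{1/2},\qquad\Big|\int f\dd\nu_{xy}-\int_Bf\dd\m\Big|\leq\delta^{1/2}\,\m[B]\,\sup\nolimits_B|f|
\end{equation}
for all polynomials $f$ of degree at most $\ell$. The pair $(\bot,\top)$ is good.

We will repeatedly use the following \emph{insertion rule}. Suppose two consecutive elements $x\prec y$ of a clean chain with at most five elements form a good pair. Let $K\subset B_{xy}$ be a convex Borel set with $|K|\geq10^{-3d}|B_{xy}|$. Then some $z$ with $\phi(z)\in K$ can be inserted between $x$ and $y$ so that the chain stays clean. Indeed, Lemma~\ref{L:test}(i) and \eqref{E:mom} give $\nu_{xy}[K]\geq c\,\delta^{1/2}$, while the unsuitable points have measure at most $7\delta$.

\begin{lemma}[Step A]\label{L:nav}
There is $C_1\geq1$ with the following property. Let $(x,y)$ be good and $B:=B_{xy}$. Let $0<r\leq2^{-C_1}$ satisfy $(r/100)^d|B|\geq v$, and let $\|b\|\leq1-r^{1/C_1}$. Then $I(x,y)$ contains a good pair $(x',y')$ with
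\begin{equation}\label{E:round}
B(b,r/2)\subset A_B^{-1}(B_{x'y'})\subset B(b,2r).
\end{equation}
\end{lemma}

\begin{proof}
Set $\psi:=A_B^{-1}\circ\phi$ and $s:=r^{1/C_1}\leq1/2$. Let $W$ be the closed ball of radius $1/100$ about $e$.

Suppose first that $(x,z,y)$ is clean and that $a:=\psi(z)$ obeys $\|a\|\leq1-s/2$. We claim there is a clean chain $(x,x',z,y',y)$ with $\psi(x')\in a-rW$ and $\psi(y')\in a+rW$. The vector $e-a=(t,\vec x)$ satisfies $s/2\leq t\pm|\vec x|\leq2$. Hence $e-a=\exp(Z)e$, where $Z$ is the sum of a scalar matrix and a boost generator, and $\|Z\|\leq C\log(1/s)$. Write $r=2^{-n}u$ with $u\in[1,2)$, so that $n\geq C_1\log_2(1/s)$. Put
\[
h:=\tfrac12\exp\big(((\log u)\,\Id-Z)/n\big),\qquad g_i:=\exp(Z)\,h^i.
\]
Each $g_i$ preserves $\ll$, and $g_n=r\,\Id$. If $C_1$ is large, $h$ is so close to $\frac12\Id$ that $\det h<1$ and, for all $w\in W$,
\[
hW\subset I(0,w),\qquad|hW|\geq10^{-3d}|I(0,w)|.
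\]
Start with $y_0:=y$. Given $y_i$ with $\psi(y_i)\in a+g_iW$, insert between $z$ and $y_i$ a point $y_{i+1}$ with $\psi(y_{i+1})\in a+g_{i+1}W$. Then delete $y_i$, unless $i=0$. The pair $(z,y_i)$ used here is good because $|g_{i+1}W|\geq|rW|=(r/100)^d|D|$. We take $y':=y_n$ and construct $x'$ in the time-reversed way. This proves the claim. Note that
\[
B(a,0.99r)\subset I(\psi(x'),\psi(y'))\subset B(a,1.01r).
\]

Now insert between $x$ and $y$ a point $z$ with $\|\psi(z)\|<1/2$. Subdivide the segment from $\psi(z)$ to $b$ by points $b_0=\psi(z),\dots,b_J=b$ with consecutive distances at most $r/4$. They satisfy $\|b_i\|\leq1-s$. Whenever $\|\psi(z)-b_i\|\leq r/4$, the claim applies. If $i<J$, we delete $z$, insert between $x'$ and $y'$ a new point $z$ with $\psi(z)\in B(b_{i+1},r/4)$, and delete $x'$ and $y'$. For $i=J$, the pair $(x',y')$ satisfies \eqref{E:round}.
\end{proof}

\begin{lemma}[Step B]\label{L:pack}
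Let $q:=1-8^{-d}/2$, and let $\lambda>0$ be sufficiently small. Let $(x,y)$ be good, $B:=B_{xy}$, $r_0\in(0,1]$, and $r_j:=\lambda^jr_0$. Suppose $(r_j/100)^d|B|\geq v$ for $1\leq j\leq J$. Then $I(x,y)$ contains finitely many good pairs with pairwise disjoint diamonds, divided into generations $1,\dots,J$, such that
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item each pair of generation $j$ obeys \eqref{E:round} with $r=r_j$ and some $b$, and
\item the fraction $u_j$ of $|B|$ not covered by the first $j$ generations is at most $q^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $D$ by means of $A_B^{-1}$ and argue by induction, starting from $u_0=1$. Let $E$ be the set of all $b$ with $\|b\|\leq1-r_j^{1/C_1}$ whose distance from the diamonds of earlier generations is at least $2r_j$. Apply Lemma~\ref{L:nav} to each point of a maximal $4r_j$-separated subset of $E$. The new diamonds are disjoint from each other and from the earlier ones. Their total volume is at least $8^{-d}|E|$.

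The $2r_j$-neighborhood of a diamond of generation $i<j$ lies in its dilate by the factor $1+4\lambda^{j-i}$ about the corresponding point $b$. Generation $i$ covers at most the fraction $u_{i-1}$. Therefore
\[
u_j\leq(1-8^{-d})\,u_{j-1}+C\lambda^{j/C_1}+C\sum_{1\leq i<j}\lambda^{j-i}u_{i-1}.
\]
For small $\lambda$, the inductive hypothesis bounds the right-hand side by $q^j$.
\end{proof}

\begin{lemma}[Step C]\label{L:conf}
There is $\gamma\in(0,1]$ such that every good pair, with $B:=B_{xy}$, satisfies
\[
\nu_{xy}[\R^d\setminus B]\leq C\,(v/|B|)^\gamma\,\m[B].
\]
\end{lemma}

\begin{proof}
Since $f:=f_B$ is at least one outside $B$, it suffices to estimate
\[
\sigma_{xy}:=\frac1{\m[B]}\int_{\R^d\setminus B}f\dd\nu_{xy}.
\]
By \eqref{E:mom} we have $\sigma_{xy}\leq C$. Apply Lemma~\ref{L:pack} with $r_0=1$ and the largest possible $J\geq0$. Denote the data of the resulting pairs by $B_i$, $\nu_i$, and $\sigma_i$. Transitivity gives $\nu_i\leq\nu_{xy}$. We use that $f\geq0$, that the $B_i$ are disjoint, and \eqref{E:mom} for $(x,y)$ and then for each small pair. This yields
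\begin{align*}
\sigma_{xy}\,\m[B]&\leq\int_Bf\dd\m-\sum_i\int_{B_i}f\dd\nu_i+C\delta^{1/2}\m[B]\\
&\leq\sum_i\int_{\R^d\setminus B_i}f\dd\nu_i+C(q^J+\delta^{1/2})\,\m[B],
\end{align*}
where the uncovered part of $B$ was estimated by \eqref{E:rho}.

The affine map $A:=A_B^{-1}\circ A_{B_i}$ sends $D$ into itself, and its linear part has norm at most $2\lambda$. For $\xi\notin D$ and $\xi'\in D$ we thus have
\[
|f_0(A\xi)-f_0(A\xi')|\leq C\lambda(1+\|\xi\|)^\ell\leq C\lambda f_0(\xi),
\]
with constants independent of $\lambda$. We now fix $\lambda$ so small that $f\leq(\inf_{B_i}f+1/8)f_{B_i}$ outside $B_i$. It follows that
\[
\sigma_{xy}\leq\sum_iw_i\sigma_i+C(q^J+\delta^{1/2}),\qquad w_i:=\frac1{\m[B]}\int_{B_i}\Big(f+\frac18\Big)\dd\m.
\]
The weights $w_i$ sum to at most $1/4$ by Lemma~\ref{L:test}(ii). Those of generation $j$ sum to at most $Cq^j$, and in that generation $|B|/|B_i|\leq(2/\lambda)^{dj}$. Hence, for small $\gamma$,
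\[
\sum_iw_i\,(|B|/|B_i|)^\gamma\leq\frac14+C\sum_{j\geq1}q^j\big((2/\lambda)^{dj\gamma}-1\big)\leq\frac12.
\]
We also require $q\leq\lambda^{d\gamma}$. Maximality of $J$ then gives $q^J+\delta^{1/2}\leq C(v/|B|)^\gamma$. The supremum $\sigma^*$ of $\sigma_{xy}(|B_{xy}|/v)^\gamma$ over all good pairs is finite, and we have shown $\sigma^*\leq\sigma^*/2+C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rig} \textnormal{(Step D)}]
Let $\nu:=\nu_{\bot\top}$. Apply Lemma~\ref{L:pack} to $(\bot,\top)$ with $r_0:=v^{1/(4d)}$ and the largest $J$ such that $\lambda^J\geq r_0$. The resulting diamonds $B_i$ have diameter at most $C\delta^c$ and volume at least $c\,v^{1/2}$. They cover $N$ up to mass $C\delta^c$. By Lemma~\ref{L:conf} and \eqref{E:mom}, we have $\nu[B_i]\geq(1-C\delta^c)\,\m[B_i]$.

Let $K$ be a convex Borel set. The diamonds meeting $\partial K$ have total mass at most $C\delta^c$. Hence $\nu[K]\geq\m[K\cap N]-C\delta^c$, and the same holds for the complement of $K$. The total masses differ by at most $\delta$, so
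\begin{equation}\label{E:number}
\big|\nu[K]-\m[K\cap N]\big|\leq C\delta^c.
\end{equation}

Let $s$ be a power of $\delta$ with a small positive exponent. Let $S$ consist of all $x\in Y$ such that $(\bot,x,\top)$ is clean and $B(\phi(x),2s)\subset N$. By \eqref{E:number}, $\mu[Y\setminus S]\leq C(s+\delta^c)$. For $x\in S$, the pairs $(\bot,x)$ and $(x,\top)$ are good. By Lemma~\ref{L:conf}, the set $I(x,\top)$ lies in $\phi^{-1}(B_{x\top})$ up to measure $Cv^\gamma$. By \eqref{E:mom} and \eqref{E:number}, the measures of these two sets differ by at most $C\delta^c$. Thus their symmetric difference has measure at most $C\delta^c$. The same holds for $I(\bot,x)$ and $\phi^{-1}(B_{\bot x})$. Let $E_x$ be the union of the two symmetric differences.

These bounds do not depend on $s$. By \eqref{E:rho} and \eqref{E:number}, we can therefore fix the exponent of $s$ so that for all $x,y\in S$ there is $z\notin E_x\cup E_y$ with
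\[
\phi(z)\in I(\phi(x),\phi(x)+se).
\]
This point satisfies $x\prec z$. If $\phi(x)+se\ll\phi(y)$, it also satisfies $z\prec y$, and so $x\prec y$. If instead $y\prec x$, then $y\prec z$, and so $\phi(y)\ll\phi(z)\ll\phi(x)+se$. These are the two implications in \eqref{E:order}.
\end{proof}

\section{The finite reconstruction theorem}\label{S:B}

Let $\X=(X,\prec,\mu)$ be an ordered probability space. We will find a chain in $X$ that behaves like a frame, and use Lemma~\ref{L:frame} to define coordinates relative to it.

\subsection{Observables}

We use the calculus of rooted densities from Razborov \cite{Raz} and Lovász--Szegedy \cite{LS}, including their device of enforcing an identity by integrating its square. A directed graph $G$ on $\{1,\dots,j+n\}$, whose first $j$ vertices are called roots, defines the function
\[
G^\X(x_1,\dots,x_j):=\mu^{\otimes n}\big[\{(x_{j+1},\dots,x_{j+n}):x_i\prec x_{i'}\text{ for all edges }(i,i')\}\big].
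\]
An \emph{observable} with $j$ roots and order at most $n$ is a formal real linear combination $F$ of graphs with $j$ roots and at most $n$ other vertices. These form a finite-dimensional space. Let $|F|_1$ be the sum of the absolute values of the coefficients, so that $|F^\X|\leq|F|_1$.

Products are realized by gluing graphs along their roots. Under this operation, orders add and $|\cdot|_1$ is submultiplicative. We can also add roots, impose order relations between roots, and integrate out roots, without increasing $|\cdot|_1$. If $F$ has no roots and order at most $k$, then
\begin{equation}\label{E:obs}
|F^\X-F^\D|\leq|F|_1\,\Delta_k(\X,\D).
\end{equation}

We call $F$ \emph{algebraic} if $F^\D$ coincides with a polynomial $\hat F$ on the open set of chains in $D^j$. For instance, $\mu[I(x_1,x_2)]^2$ is algebraic with polynomial $H$. A chain $\bw\in X^m$ \emph{matches} a frame $\ba$ \emph{to order $n$ with error $\delta$} if
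\[
|F^\X(\bw)-F^\D(\ba)|\leq\delta\,|F|_1
\]
for all algebraic observables with $m$ roots and order at most $n$. Fix a Euclidean open ball $\mathscr U\subset D^m$ whose closure consists of frames.

\begin{lemma}[Existence of matching chains]\label{L:exist}
For every $n$ there are $k\in\N$ and constants $c,C$ such that the following holds. If $\delta\in(0,c]$ and $\Delta_k(\X,\D)\leq\delta$, then some chain in $X$ matches some $\ba\in\mathscr U$ to order $n$ with error $C\delta^c$.
\end{lemma}

\begin{proof}
Let $\Theta=(F_1,\dots,F_L)$ be a basis of the algebraic observables with $m$ roots and order at most $n$. The set $\Sigma:=\hat\Theta(\mathscr U)$ is semialgebraic. Let $Z\subset\R^L$ be its Zariski closure, and write $Z=\{R=0\}$ for a polynomial $R\geq0$. Then $R\circ\hat\Theta$ vanishes on $\mathscr U$, hence everywhere.

A semialgebraic set has the same dimension as its Zariski closure, and $\dim(\overline E\setminus E)<\dim E$ for every nonempty semialgebraic set $E$ \cite[Props.~2.8.2, 2.8.13]{BCR}. Applied to $E=Z\setminus\Sigma$, this shows that $\Sigma$ is not contained in the closure of $Z\setminus\Sigma$. Hence some open set $O$ satisfies $\emptyset\neq O\cap Z\subset\Sigma$.

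Choose a continuous function $\chi\colon\R^L\to[0,1]$ with compact support in $O$ which is positive somewhere on $\Sigma$. The integral of $\chi\circ\Theta^\D$ over all chains is positive. Approximate $\chi$ by a polynomial on a cube that contains the values of $\Theta$ for all ordered probability spaces. Then \eqref{E:obs} shows, for large $k$ and small $\delta$,
\[
\int_{\text{chains}}\chi\circ\Theta^\X\dd\mu^{\otimes m}\geq c,\qquad\int_{\text{chains}}R\circ\Theta^\X\dd\mu^{\otimes m}\leq C\delta.
\]
Thus there is a chain $\bw$ such that $\xi:=\Theta^\X(\bw)$ lies in the support of $\chi$ and $R(\xi)\leq C\delta$. By the Łojasiewicz inequality \cite[Cor.~2.6.7]{BCR}, $\operatorname{dist}(\cdot,Z)\leq CR^c$ on the cube. A point of $Z$ nearest to $\xi$ is therefore within $C\delta^c$ of $\xi$. For small $\delta$ it lies in $O$, and so it equals $\hat\Theta(\ba)$ for some $\ba\in\mathscr U$.
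\end{proof}

\begin{lemma}[Transfer of identities]\label{L:transfer}
Let $F$ be algebraic with $j+m$ roots and order at most $n$. Suppose $\bw$ matches $\ba$ to order $4n+2j$ with error $\delta$, and $F^\D(\bz,\ba)=0$ whenever $(\bz,\ba)$ is a chain in $D$. Then
\[
\int_{z_1\prec\dots\prec z_j\prec w_1}F^\X(\bz,\bw)^2\dd\mu^{\otimes j}(\bz)\leq\delta^{1/2}\,|F|_1^2.
\]
The analogous statement holds for chains of the form $(\bw,\bz)$.
\end{lemma}

\begin{proof}
As a function of $\bw$, the left-hand side is an observable $G$ of order at most $2n+j$ with $|G|_1\leq|F|_1^2$. By Lemma~\ref{L:int}, $G^2$ is algebraic. Since $G^\D(\ba)=0$, matching gives $G^\X(\bw)^2\leq\delta\,|F|_1^4$.
\end{proof}

\subsection{Reconstruction from one frame}

Let $\ba$ be a frame with vectors $c_i$ as in Lemma~\ref{L:frame}. Consider the vector-valued observables
\[
\Psi^-(z,\bx):=\sum\nolimits_ic_i\,\mu[I(z,x_i)]^2,\qquad\Psi^+(\bx,z):=\sum\nolimits_ic_i\,\mu[I(x_i,z)]^2.
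\]
They are algebraic. In $\D$ and for $\bx=\ba$, they equal $z$ on $N^-:=I(-e,a_1)$ and on $N^+:=I(a_m,e)$, respectively.

\begin{proposition}[Past and future of a matching chain]\label{P:one}
There is $n_0\in\N$ with the following property. Suppose $\bw$ matches $\ba$ to order $n_0$ with error $\delta>0$, and $|N^-|\geq c_0$. Then a restriction of $\phi^-:=\Psi^-(\cdot,\bw)$ is a $C|\Pi(\ba)|^{-C}\delta^c$-faithful embedding of $\{z:z\prec w_1\}$ into $N^-$. The constants may depend on $c_0$. The same holds for $\phi^+:=\Psi^+(\bw,\cdot)$, the set $\{z:w_m\prec z\}$, and $N^+$.
\end{proposition}

\begin{proof}
We treat the past, the other case being symmetric. We verify the hypothesis of Theorem~\ref{T:rig}. Let $f=(1\pm p)^2$, where $p$ is a monomial of degree at most $\ell$. By Lemma~\ref{L:int}, there is a polynomial $H_f$ with $H_f(a,b)=(\int_{I(a,b)}f\rho)^2$ for $a\ll b$. By the same lemma, the observable
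\[
F(x,y,\bx):=\Big(\int_{x\prec z\prec y}f(\Psi^-(z,\bx))\dd\mu(z)\Big)^2-H_f\big(\Psi^-(x,\bx),\Psi^-(y,\bx)\big)
\]
is algebraic. It vanishes on chains in $D$ with $\bx=\ba$. Its order is bounded independently of $\ba$, and $|F|_1\leq C|\Pi(\ba)|^{-C}$.

For $x=\bot$, we omit the root $x$ and the constraint $x\prec z$, and replace $\Psi^-(x,\bx)$ by $-e$. For $y=\top$, we omit the root $y$, use the constraint $z\prec x_1$, and replace $\Psi^-(y,\bx)$ by $a_1$. The modified observables have the same properties.

Choose $n_0$ so that Lemma~\ref{L:transfer} applies to all these observables. It bounds the integrals of their squares by $\zeta:=C|\Pi(\ba)|^{-C}\delta^{1/2}$, which we may assume to be small. Outside a set of pairs of measure $C\zeta^{1/2}$, all of them are at most $\zeta^{1/4}$ in absolute value. For a proper pair, $\int f\dd\nu_{xy}$ and $\int_{B_{xy}}f\dd\m$ are nonnegative. If their squares differ by at most $\zeta^{1/4}$, they differ by at most $\zeta^{1/8}$. Since $4p=(1+p)^2-(1-p)^2$, Theorem~\ref{T:rig} applies with $\zeta^{1/8}$ in place of $\delta$.
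\end{proof}

\subsection{Proof of the finite reconstruction theorem}

We use the future of one matching chain to find a second one, whose past is almost all of $X$.

\begin{proof}[Proof of Theorem~\ref{T:B}]
We may assume $\delta$ is small. Let $F_1,\dots,F_L$ be a basis of the algebraic observables with $m$ roots and order at most $n_0$. For $\ba\in\mathscr U$, the observables
\[
E_i(\bx,\bz):=F_i(\bz)-\hat F_i\big(\Psi^+(\bx,z_1),\dots,\Psi^+(\bx,z_m)\big)
\]
are algebraic and vanish on chains in $D$ with $\bx=\ba$. Their orders and norms are bounded independently of $\ba$. Take $k$, $\bw$, and $\ba$ from Lemma~\ref{L:exist} for a sufficiently large order. By Proposition~\ref{P:one} and Lemma~\ref{L:transfer}, there is $\eps=C\delta^c$ such that $\phi^+$ restricts to an $\eps$-faithful embedding $S\to N^+$ and
\begin{equation}\label{E:second}
\sum_i\int_{w_m\prec z_1\prec\dots\prec z_m}E_i^\X(\bw,\bz)^2\dd\mu^{\otimes m}(\bz)\leq\eps.
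\end{equation}

Let $\ba^0$ be the center of $\mathscr U$, and put $b_i(s):=e+s(a_i^0-e)$. The polynomial $s\mapsto\Pi(\bb(s))$ does not vanish at $s=1$. Hence $|\Pi(\bb(s))|\geq2s^p$ for some $p\geq1$ and all small $s>0$. For small $s$, the balls $K_i:=B(b_i(s),s^{p+1})$ lie in $N^+$, and every $\bb\in K_1\times\dots\times K_m$ satisfies
\[
|\Pi(\bb)|\geq s^p,\qquad b_i+cse\ll b_{i+1},\qquad\m[I(-e,b_1)]\geq1-Cs.
\]
Moreover, $\m[K_i]\geq cs^C$ by \eqref{E:rho}.

Let $s$ be a power of $\eps$ with a small positive exponent. By faithfulness, the tuples $\bz\in S^m$ with $\phi^+(z_i)\in K_i$ for all $i$ are chains and have measure at least $cs^C$. By \eqref{E:second}, one of them obeys $|E_i^\X(\bw,\bz)|\leq Cs^{-C}\eps^{1/2}$ for all $i$. This chain matches the frame $\bb:=(\phi^+(z_i))_i$ to order $n_0$ with error $Cs^{-C}\eps^{1/2}$. Proposition~\ref{P:one} now gives a $Cs^{-C}\eps^c$-faithful embedding of the past of $z_1$ into $I(-e,b_1)$. The same map is a $C(s+s^{-C}\eps^c)$-faithful embedding of $\X$ into $D$. For a small enough exponent of $s$, this proves the first claim.

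For the converse, let $G$ be a graph on $\{1,\dots,j\}$ without roots or loops. Let $K^\pm\subset(\R^d)^j$ be the convex set defined by $a_i\ll a_{i'}\pm\eps e$ for all edges $(i,i')$. Up to an error $j\eps$, the number $G^\X$ lies between the measures of $K^-$ and $K^+$ under $(\phi_\sharp\mu)^{\otimes j}$. The sections of $K^\pm$ are convex, so replacing the factors $\phi_\sharp\mu$ by $\m$ one at a time costs at most $j\eps$. Finally, $\m^{\otimes j}[K^+\setminus K^-]\leq C_j\eps$. Hence $|G^\X-G^\D|\leq C_j\eps$, and inclusion-exclusion gives the claim.
\end{proof}

\section{The recognition theorem}\label{S:A}

From now on, $(X,\prec,\mu)$ is a chronological measure space, and $k$ and $\gamma$ are given by Theorem~\ref{T:B} for the constant density. We abbreviate $I_r(z):=I(\theta_{-r}z,\theta_rz)$.

\subsection{Necessity}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{T:A}]
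Let $X$ be a Hölder spacetime. Choose a locally Hölder continuous, future-directed unit timelike field $V$. Choose also a locally finite $C^1$ partition of unity $(\chi_i)$ with compact supports in coordinate patches. In the $i$-th patch consider the map $z\mapsto z+s\chi_i(z)V(z)$, extended by the identity. Let $\theta_s$ be the composition of these maps in the order of their indices. It is defined and continuous near $\{0\}\times X$. In any coordinates, $\theta_sz=z+sV(z)+O(|s|^{1+\alpha})$ locally uniformly, for some $\alpha>0$.

Fix a coordinate patch on which $g$ is nearly constant, and an interval contained in it. Let $z$ range over a compact subset of that interval. After a uniformly bounded affine change of coordinates, we have $z=0$, $V(z)=e$, and $g=\eta+O(r^\alpha)$ within distance $O(r)$ of $z$. Let $r$ be small. A chronological path between points within distance $O(r)$ of $z$ stays in the fixed interval. Being causal, it then stays within distance $O(r)$ of $z$. This gives the second implication in \eqref{E:order} for such points, with $\phi=\Id$ and $\eps=O(r^{1+\alpha})$. Straight segments give the first.

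Consequently, $I(\theta_sz,\theta_{s'}z)$ lies between two Minkowski diamonds, possibly empty, whose tips are within $O(r^{1+\alpha})$ of $se$ and $s'e$. The volume density there is $1+O(r^\alpha)$, and \eqref{E:clock} follows. Moreover, the rescaled coordinates restrict to an $O(r^\alpha)$-faithful embedding of the normalized interval $I_r(z)$ into $D$. The converse part of Theorem~\ref{T:B} yields \eqref{E:EP}.
\end{proof}

\subsection{Approximate charts}

\begin{definition}[Chart]
Let $r>0$ and $\delta\in(0,1)$. An \emph{$(r,\delta)$-chart} on an interval $I$ is a measurable map $\phi\colon S\to B(0,r)$, where $S\subset I$ and $\mu[I\setminus S]\leq(\delta r)^d$, which obeys \eqref{E:order} with $\eps=\delta r$ and satisfies $|\mu[\phi^{-1}(K)]-|K||\leq(\delta r)^d$ for all convex Borel sets $K\subset B(0,r)$.
\end{definition}

For $x,y\in S$, the set $I(x,y)\cap S$ lies between the preimages of two diamonds whose tips are within $\delta r$ of $\phi(x)$ and $\phi(y)$. Hence
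\begin{equation}\label{E:vol}
\mu[I(x,y)]=\omega\,\tau(\phi(x),\phi(y))^d+O(\delta r^d).
\end{equation}
The same estimate holds for the past of $y$ in $I$, with $-re$ in place of $\phi(x)$, and for the future of $x$ in $I$, with $re$ in place of $\phi(y)$.

Charts are not defined everywhere, so we describe positions through the order. A map $\phi\colon S\to\R^d$ \emph{locates} $w\in X$ \emph{at $a$ within $s$} if there are $u^\pm\in S$ with $u^-\prec w\prec u^+$ and $\|\phi(u^\pm)-a\|\leq s$. The set of such $w$ is open. Two maps \emph{agree on $K$ within $s$} if, whenever one of them sends a point to some $a\in K$, the other locates that point at $a$ within $s$. The following rules are immediate from the definitions. In the first two, $\phi$ is an $(r,\delta)$-chart on $I$ and $\delta$ is small.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} Points located by $\phi$ belong to $I$. Locations within $s$ obey \eqref{E:order} with $\eps=2s+\delta r$. Two such locations of the same point, or a location and the value of $\phi$, differ by at most $2s+\delta r$.
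\item\label{L2} The image of $\phi$ is $C\delta r$-dense in $B(0,r)$. If $\|\phi(w)\|\leq r/2$, then $\phi$ locates $w$ at $\phi(w)$ within $C\delta r$.
\item\label{L3} Suppose two maps agree on $B(0,R)$ within $s$, and one locates $w$ at $a$ within $s'$, where $\|a\|+s'<R$. Then the other locates $w$ at $a$ within $s+s'$. Thus agreement is transitive, at the cost of adding the errors and shrinking the ball by them.
\end{enumerate}

The next lemma is proved by trilateration. A similar argument, based on proper times, appears in Madsen \cite[\S3]{Mad}.

\begin{lemma}[Transition maps]\label{L:trans}
Let $\kappa\in(0,1]$ and let $\delta$ be small in terms of $d$ and $\kappa$. Let $\phi$ be an $(r,\delta)$-chart on $I$. Let $\psi$ be an $(r',\delta)$-chart with $\kappa r\leq r'\leq r$ and $\psi^{-1}(B(0,\kappa r))\subset I$. Then there is a time orientation preserving Poincaré transformation $T$ such that $\psi$ and $T^{-1}\circ\phi$ agree on $B(0,\kappa r/2)$ within $C\delta r$. The linear parts of $T$ and $T^{-1}$ have norm at most $C$. Here $C$ depends only on $d$ and $\kappa$.
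\end{lemma}

\begin{proof}
By scaling, assume $\kappa r=1$. Call a point \emph{common} if both charts are defined at it. All of $\psi^{-1}(D)$ except a set of measure $(\delta r)^d$ is common, so the $\psi$-images of common points are $C\delta$-dense in $D$. Fix a chain of $d+1$ affinely independent points in $I(3e/4,e)$. Choose common points $x_0,\dots,x_d$ whose $\psi$-images are within $C\delta$ of them. By \eqref{E:vol} for both charts, we have $\phi(x_i)\ll\phi(x_j)$ for $i<j$ and
\[
Q(\phi(x_j)-\phi(x_i))=Q(\psi(x_j)-\psi(x_i))+O(\delta).
\]
The affine map sending each $\psi(x_i)$ to $\phi(x_i)$ has a bounded linear part $A$. By polarization, $A^\top\eta A=\eta+O(\delta)$. Then $A(\eta A^\top\eta A)^{-1/2}$ is a Lorentz transformation within $O(\delta)$ of $A$. We obtain $T$ as in the statement with $T\psi(x_i)=\phi(x_i)+O(\delta)$.

Let $x$ be common with $\|\psi(x)\|<2/3$. Then $\tau(\psi(x),\psi(x_i))\geq c$, and \eqref{E:vol} gives
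\[
Q(\phi(x_i)-\phi(x))=Q(\phi(x_i)-T\psi(x))+O(\delta).
\]
Subtracting the equation for $i=0$ yields $\eta(\phi(x_i)-\phi(x_0),\phi(x)-T\psi(x))=O(\delta)$ for all $i$. Hence $\phi(x)=T\psi(x)+O(\delta)$.

Finally, suppose $\psi$ or $T^{-1}\circ\phi$ sends $w$ to $b\in B(0,1/2)$. Choose common points $u^\pm$ whose $\psi$-images are within $C\delta$ of $b\pm C'\delta e$. If $C'$ is large, \eqref{E:order} for the chart in question gives $u^-\prec w\prec u^+$. Thus both maps locate $w$ at $b$ within $O(\delta)$.
\end{proof}

\subsection{Construction of coordinates}

Assume the $k$-point equivalence principle. Fix $z_0\in X$ and a neighborhood $U$ as in Definition~\ref{D:EP}. By \eqref{E:clock}, we have $z\in I_r(z)$ for small $r$. By continuity of $\theta$, these intervals shrink to $z$ as $r\to0$. Set
\[
\beta:=\min\{1/4,\alpha\gamma/(2d)\},\qquad r_j:=\lambda^j,
\]
where $\lambda\leq10^{-5}$ will be fixed in Lemma~\ref{L:glue}, depending only on $d$. By Theorem~\ref{T:B}, \eqref{E:clock}, and \eqref{E:EP}, for $z\in U$ and large $j$ the interval $I_{r_j}(z)$ carries an $(r_j,Cr_j^{2\beta})$-chart $\phi_{z,j}$.

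We only use levels $j\geq j_0$, where $j_0$ is chosen last and is large. Implicit constants may depend on $d$, $\lambda$, and the constants of Definition~\ref{D:EP}, but not on $j$, $j_0$, or the points. For charts of level $j$ or $j+1$, the words ``locates'' and ``agree'' mean ``within $O(r_j^{1+\beta})$''. A \emph{rotation} is an orthogonal map of the spatial coordinates. Composing a chart with a rotation gives a chart.

\begin{lemma}[Alignment]\label{L:align}
For $z\in U$ and $|s|\leq r_j/2$, the chart $\phi_{z,j}$ locates $\theta_sz$ at $se$. Moreover, there is an open neighborhood $U_0\subset U$ of $z_0$ such that, after composing the charts with rotations, the following holds for all $z,z'\in U_0$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The charts $\phi_{z,j_0}$ and $\phi_{z',j_0}$ agree on $B(0,r_{j_0}/10)$.
\item The charts $\phi_{z,j}$ and $\phi_{z,j+1}$ agree on $B(0,r_{j+1}/3)$ for all $j\geq j_0$.
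\end{enumerate}
\end{lemma}

\begin{proof}
Write $r:=r_j$, let $\delta=Cr^{2\beta}$ be the error of the chart, and put $h:=C'\delta r$. For large $C'$, \eqref{E:clock} shows that $I(\theta_sz,\theta_{s+h}z)$ is a subset of $I_r(z)$ of measure greater than $(\delta r)^d$. It thus contains a point $u^+$ at which the chart is defined, with value $a=(t,\vec x)$. The past of $u^+$ contains $I(\theta_{-r}z,\theta_sz)$, and its future contains $I(\theta_{s+h}z,\theta_rz)$. By \eqref{E:clock} and \eqref{E:vol},
\[
\tau(-re,a)\geq r+s-O(\delta r),\qquad\tau(a,re)\geq r-s-O(\delta r).
\]
The left-hand sides are at most $r+t$ and $r-t$. Hence $t=s+O(\delta r)$, and then $|\vec x|^2=O(\delta r^2)$. Therefore $a=se+O(r^{1+\beta})$. A point $u^-$ is found in the same way, which proves the first claim.

Suppose two of our charts satisfy the hypotheses of Lemma~\ref{L:trans}, and both locate one point at $0$ and another at $\kappa re/4$. By \ref{L1} and \ref{L3}, $T$ fixes these two positions up to $O(r^{1+\beta})$. So $T$ is a rotation up to a translation of size $O(r^{1+\beta})$ and a boost of size $O(r^\beta)$. After we compose $\psi$ with this rotation, the two charts agree on $B(0,0.45\kappa r)$.

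Now let $r:=r_{j_0}$. By continuity of $\theta$, there is an open neighborhood $U_0\subset U$ of $z_0$ such that $\phi_{z_0,j_0}$ locates $\theta_sz$ at $se$ for all $z\in U_0$ and $s\in\{0,r/16,\pm r/2\}$. The points which $\phi_{z,j_0}$ sends to $B(0,r/4)$ lie in $I_{r/2}(z)\subset I_r(z_0)$. The previous paragraph with $\kappa=1/4$ aligns $\phi_{z,j_0}$ with $\phi_{z_0,j_0}$, and \ref{L3} gives (i). Since $I_{r_{j+1}}(z)\subset I_{r_j}(z)$, the same paragraph with $\kappa=\lambda$ gives (ii) recursively.
\end{proof}

Define $\sfd(z,z'):=\inf\{s\in(0,r_{j_0}]:z'\in I_s(z)\}$. It vanishes exactly when $z=z'$. If $\phi_{z,j}$ locates $z'$ at $a\in B(0,r_j/3)$, then Lemma~\ref{L:align} and \ref{L1} give
\begin{equation}\label{E:dist}
\sfd(z,z')=\|a\|+O(r_j^{1+\beta}).
\end{equation}
In particular, $\sfd\leq r_{j_0}/100$ on $U_0^2$.

The Lorentz group is not compact, so the charts of nearby points could a priori differ by large boosts. The next lemma excludes this, using that the errors are summable.

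\begin{lemma}[Approximate cocycle]\label{L:coc}
For $z,z'\in U_0$ with $\sfd(z,z')\leq r_j/100$ there is a Poincaré transformation $T^j_{zz'}$ such that $\phi_{z,j}$ and $T^j_{zz'}\circ\phi_{z',j}$ agree on $B(0,r_j/10)$. Its linear part is within $1/100$ of $\Id$, and $\|T^j_{zz'}0\|\leq r_j/90$. On $B(0,r_j)$ we have
\begin{equation}\label{E:coc}
T^{j+1}_{zz'}=T^j_{zz'}+O(r_j^{1+\beta}),\qquad T^j_{zz'}T^j_{z'z''}=T^j_{zz''}+O(r_j^{1+\beta})
\end{equation}
whenever the maps involved are defined.
\end{lemma}

\begin{proof}
Take $T^{j_0}_{zz'}:=\Id$. Suppose $T:=T^j_{zz'}$ is constructed and $\sfd(z,z')\leq r/100$, where $r:=r_{j+1}$. The chart $\phi_{z,j}$ locates $z'$ at $T0$, so $\|T0\|\leq r/95$ by \eqref{E:dist}. By Lemma~\ref{L:align}(ii) and \ref{L3}, the maps $\phi_{z,j+1}$ and $T\circ\phi_{z',j+1}$ agree on $B(0,0.3r)$. In particular, $\phi_{z',j+1}^{-1}(B(0,r/4))\subset I_r(z)$.

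Lemma~\ref{L:trans} with $\kappa=1/4$ now gives a transformation $T'$, with an error constant independent of the previous steps. If $\phi_{z',j+1}(w)=b\in B(0,r/8)$, then $\phi_{z,j+1}$ locates $w$ both at $Tb$ and at $T'b$. By \ref{L1} and \ref{L2}, the affine map $T'-T$ is $O(r_j^{1+\beta})$ on $B(0,r/8)$, and hence on $B(0,r_j)$. Its linear part is therefore $O(r_j^\beta)$. For large $j_0$, the sum of these changes over all levels is below $1/100$. Also $\|T'0\|\leq r/90$, so $T'(B(0,r/8))$ contains $B(0,r/10)$. We set $T^{j+1}_{zz'}:=T'$.

For the second identity, suppose $\phi_{z'',j}(w)=b\in B(0,r_j/20)$. By \ref{L3}, $\phi_{z,j}$ locates $w$ both at $T^j_{zz''}b$ and at $T^j_{zz'}T^j_{z'z''}b$. We conclude as before.
\end{proof}

By \eqref{E:dist}, we have $\sfd(z,z')=\|T^j_{zz'}0\|+O(r_j^{1+\beta})$. Moreover, $\phi_{z',j}$ locates $z$ at $(T^j_{zz'})^{-1}0$, and $\phi_{z,j}$ locates $z''$ at $T^j_{zz'}T^j_{z'z''}0$. Using the largest level at which the respective maps are defined, we find that on $U_0$,
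\begin{equation}\label{E:quasi}
\sfd(z',z)\leq2\,\sfd(z,z'),\qquad\sfd(z,z'')\leq2\,\sfd(z,z')+2\,\sfd(z',z'').
\end{equation}

We now glue the charts. As in Reifenberg's construction \cite{Rei}, we correct the coordinates one scale at a time. At each scale we average affine maps with a partition of unity, in the manner of Whitney \cite{Whi}.

\begin{lemma}[Gluing]\label{L:glue}
There are affine maps $P_z(b)=\Phi(z)+A(z)b$, indexed by $z\in U_0$, with $\|A(z)-\Id\|\leq1/100$ and
\begin{equation}\label{E:glue}
P_z\circ T^j_{zz'}=P_{z'}+O(r_j^{1+\beta})\quad\text{on }B(0,r_j)
\end{equation}
whenever $\sfd(z,z')\leq r_j/100$.
\end{lemma}

\begin{proof}
We construct affine maps $P^j_z$ with $\|P^j_z\circ T^j_{zz'}-P^j_{z'}\|\leq\eps_jr_j$ on $B(0,r_j)$ for all such pairs. We start with $P^{j_0}_z:=\Id$ and $\eps_{j_0}:=0$. Assume inductively that $\eps_j\leq1$ and that the linear parts have norm at most $2$.

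Put $h:=10^{-4}r_j$. Let $Z\subset U_0$ be a maximal set with $\sfd(y,y')\geq h$ for all distinct $y,y'\in Z$. Fix a smooth function $\chi\geq0$ which equals one on $B(0,4)$ and is supported in $B(0,5)$. For $z\in U_0$ and $b\in B(0,h)$ define
\[
F_z(b):=\frac{\sum_y\chi(T^j_{yz}b/h)\,P^j_y(T^j_{yz}b)}{\sum_y\chi(T^j_{yz}b/h)},
\]
where $y$ ranges over the points of $Z$ with $\sfd(y,z)\leq r_j/100$. By maximality and \eqref{E:quasi}, some $y$ has $\sfd(y,z)\leq2h$, so the denominator is at least one. Only points with $\sfd(y,z)\leq7h$ contribute. By \eqref{E:coc} and \eqref{E:quasi}, their positions $T^j_{zy}0$ lie in $B(0,15h)$ and are $h/2$-separated. Their number is thus bounded in terms of $d$.

The difference $F_z-P^j_z$ is a weighted average of the affine maps $P^j_y\circ T^j_{yz}-P^j_z$. Hence its derivatives satisfy
\begin{equation}\label{E:C2}
\|\nabla^i(F_z-P^j_z)\|\leq C_d\,\eps_j\,r_j^{1-i}\qquad\text{for }i=0,1,2,
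\end{equation}
where $C_d$ depends only on $d$. Let $P^{j+1}_z$ be the first order Taylor polynomial of $F_z$ at $0$.

Suppose $\sfd(z,z')\leq r_{j+1}/100$. Then $T^j_{zz'}$ maps $B(0,r_{j+1})$ into $B(0,2r_{j+1})\subset B(0,h)$. If $y$ contributes to $F_z$ or to $F_{z'}$, then by \eqref{E:quasi} it occurs in both sums, and $T^j_{yz}T^j_{zz'}=T^j_{yz'}+O(r_j^{1+\beta})$. So the weights in $F_z\circ T^j_{zz'}$ and $F_{z'}$ differ by $O(r_j^\beta)$, and the corresponding values differ by $O(r_j^{1+\beta})$. All these values are within $O(r_j)$ of each other. It follows that
\[
F_z\circ T^j_{zz'}=F_{z'}+O(r_j^{1+\beta})\quad\text{on }B(0,r_{j+1}).
\]
By \eqref{E:C2}, replacing $F_z$ and $F_{z'}$ by their Taylor polynomials costs at most $C_d'\eps_jr_{j+1}^2/r_j$, where $C_d'$ depends only on $d$. By \eqref{E:coc}, replacing $T^j_{zz'}$ by $T^{j+1}_{zz'}$ costs $O(r_j^{1+\beta})$. We can therefore take
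\[
\eps_{j+1}=C_d'\lambda\,\eps_j+O(r_j^\beta).
\]

Fix $\lambda$ with $C_d'\lambda\leq\lambda^{1/2}$. Since $\beta\leq1/4$, the recursion gives $\eps_j=O(r_j^\beta)$. By \eqref{E:C2}, the constant part of $P^{j+1}_z-P^j_z$ is $O(r_j^{1+\beta})$ and its linear part is $O(r_j^\beta)$. For large $j_0$, the inductive assumptions persist and all linear parts stay within $1/100$ of $\Id$. The limits $P_z:=\lim_jP^j_z$ satisfy \eqref{E:glue}.
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{T:A}]
Let $z,z'\in U_0$ satisfy $\sfd(z,z')\leq r_j/100$. Evaluating \eqref{E:glue} at $0$ shows that
\begin{equation}\label{E:star}
\phi_{z,j}\text{ locates }z'\text{ at }\xi(z,z'):=A(z)^{-1}(\Phi(z')-\Phi(z)).
\end{equation}
Comparing linear parts in \eqref{E:glue} gives $A(z')=A(z)L+O(r_j^\beta)$ for a Lorentz transformation $L$ close to $\Id$.

\emph{Metric.} For $z\neq z'$, take the largest $j$ as above, so that $r_j$ is comparable to $\sfd(z,z')$. By \eqref{E:dist} and \eqref{E:star},
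\[
\tfrac12\,\sfd(z,z')\leq\|\Phi(z')-\Phi(z)\|\leq2\,\sfd(z,z').
\]
The sets $\{\sfd(z,\cdot)<s\}$ form a neighborhood base at $z$. Hence $\Phi$ is a homeomorphism of $U_0$ onto $\Omega:=\Phi(U_0)$. Moreover,
\[
g_{\Phi(z)}:=\eta\big(A(z)^{-1}\,\cdot\,,A(z)^{-1}\,\cdot\,\big)
\]
is $\beta$-Hölder continuous on $\Omega$. We time-orient it by $e$.

\emph{Openness.} Fix $z\in U_0$ and let $j$ be so large that $I_{r_j}(z)\subset U_0$. By \eqref{E:star} and \ref{L1},
\begin{equation}\label{E:tangent}
\Phi(w)=P_z(\phi_{z,j}(w))+O(r_j^{1+\beta})
\end{equation}
for all $w$ in the domain of the chart with $\sfd(z,w)\leq r_j/100$. These include all $w$ with $\|\phi_{z,j}(w)\|\leq r_j/200$. By \ref{L2}, $\Omega$ is thus $o(s)$-dense in $B(\Phi(z),s)$ as $s\to0$. In particular, no open Euclidean ball disjoint from $\Omega$ has a point of $\Omega$ on its boundary.

On the other hand, $\Omega$ is locally compact. Every point outside $\Omega$ which is sufficiently close to $\Phi(z)$ would therefore have a nearest point in $\Omega$, and would be the center of such a ball. Hence $\Omega$ is open.

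\emph{Volume.} Let $r_{j+1}\leq300s\leq r_j$. By \eqref{E:tangent}, up to measure $o(s^d)$ the set $\Phi^{-1}(B(\Phi(z),s))$ lies between the $\phi_{z,j}$-preimages of the convex sets $A(z)^{-1}B(0,s\pm o(s))$. Therefore
\[
\lim_{s\to0}\frac{\mu[\Phi^{-1}(B(\Phi(z),s))]}{|B(0,s)|}=|\det A(z)|^{-1}=|\det g_{\Phi(z)}|^{1/2}
\]
at every $z\in U_0$. A Radon measure with finite upper density everywhere is absolutely continuous. By the Lebesgue differentiation theorem, $\Phi_\sharp\mu$ is the volume measure of $g$.

\emph{Order.} By \eqref{E:star} and \ref{L1} at the largest admissible level, $\xi:=\xi(z,z')$ satisfies
\[
\xi-C\|\xi\|^{1+\beta}e\in\Gamma\quad\Longrightarrow\quad z\prec z'\quad\Longrightarrow\quad\xi+C\|\xi\|^{1+\beta}e\in\Gamma.
\]
By the first implication, nearby points on a future-directed timelike $C^1$ curve are related. By transitivity, the curve is a chronological path. By the second implication, the time coordinate of $\Phi$ increases strictly along a chronological path, and the path is locally a Lipschitz function of this coordinate. Passing to the limit in the same implication shows that its derivative is future-directed causal wherever it exists.

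\emph{Atlas.} The point $z_0$ was arbitrary, so the maps $\Phi$ cover $X$. Let $\Phi$ and $\tilde\Phi$ be two of them, and let $\beta$ be the smaller of their exponents. For $z$ in the overlap and large $j$, both $\phi_{z,j}$ and $\tilde\phi_{z,j}$ are charts on $I_{r_j}(z)$ which locate $\theta_sz$ at $se$. As in the proof of Lemma~\ref{L:align}, there is a rotation $R_{z,j}$ such that $\tilde\phi_{z,j}$ and $R_{z,j}\circ\phi_{z,j}$ agree on $B(0,0.45r_j)$.

By \eqref{E:star}, on $B(\Phi(z),r_j/300)$ the map $G:=\tilde\Phi\circ\Phi^{-1}$ is then within $O(r_j^{1+\beta})$ of an affine map with linear part $\tilde A(z)R_{z,j}A(z)^{-1}$, locally uniformly in $z$. Comparing these affine maps on overlapping balls shows that the linear parts change by $O(r_j^\beta)$ when $j$ increases by one, or when $\Phi(z)$ moves by at most $r_j/600$. Hence they converge as $j\to\infty$, their limit is the derivative of $G$ at $\Phi(z)$, and this derivative is locally $\beta$-Hölder continuous. Each linear part carries $g_{\Phi(z)}$ to $\tilde g_{\tilde\Phi(z)}$ and preserves the time orientation. The same is true of the limit.

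Thus the maps $\Phi$ form an atlas, and the local metrics define a time-oriented metric on $X$. It has all the properties required in Definition~\ref{D:Holder}.
\end{proof}

\end{document}
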